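\documentstyle[preprint,aps,prd]{revtex}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Ot{\widetilde{O}}
\def\D{{\cal D}}
\def\re{\,{\rm Re}\,}
\def\im{\,{\rm Im}\,}
\def\half{{\textstyle\frac12}}

\begin{document}
\draft
\tighten

\title{A winding rule for bubble collisions in Abelian gauge theories.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have shown that the geodesic rule can fail when two bubbles of broken phase collide in the Abelian Higgs model. For thin walled bubbles which meet slowly at weak gauge coupling, we prove from the full field equations the rule that takes its place. The final winding is given by an elementary recursion in two variables, the phase difference and the product of the gauge coupling with the initial gap between the walls. For phase differences below $\pi/2$ it vanishes. Above $\pi/2$ {\it every} integer occurs, and the winding is {\it permanent}. As the product grows, the probability that the geodesic rule fails tends to one half. Neither thermal flux nor an overshoot of the radial mode is involved. The walls charge each other as they bounce, and the electric field between them turns their relative phase, as in a Josephson junction. For relativistic collisions we estimate that the same mechanism gives a winding which grows as the square of the separation.
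\end{abstract}

\pacs{98.80.Cq}

\narrowtext

\noindent Symmetry breaking transitions in the early Universe may have left behind topological defects, as they are known to do in the laboratory. Any prediction of their effects starts from their density at formation. When the transition is first order this is decided by the collisions of bubbles of the new phase, and so by a definite problem in classical field theory.

Here we take up that problem for the $U(1)$ theory
\be
{\cal L}=(D_\mu\Phi)^*D^\mu\Phi-\frac14F_{\mu\nu}F^{\mu\nu}-V(\Phi),
\ee
with $D_\mu=\partial_\mu-ieA_\mu$ and $\Phi=\rho e^{i\theta}$. In Kibble's picture \cite{kibble76} each bubble nucleates with a random phase, and where two bubbles meet the phase interpolates along the shorter arc of the vacuum manifold. This is the geodesic rule. Its use in gauge theories was questioned by Rudaz and Srivastava \cite{rudaz93}. It was then supported by Hindmarsh et al \cite{hindmarsh94} and by Kibble and Vilenkin \cite{kibble95}, in calculations which hold $\rho$ fixed inside the bubbles.

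Copeland and Saffin \cite{copeland96} solved the full equations numerically and found that the rule can fail. They reported extra windings of $1$, $2$ and $-1$, depending on the coupling, and traced them to an overshoot of the radial mode in energetic collisions. They saw none for phase differences above about $\pi/2$. Departures from the rule have also been seen in simulations of global theories \cite{digal97} and of a holographic superfluid \cite{jin26}. Their effect on string networks has been modelled \cite{pogosian98}, and magnetic flux present before the transition is known to supply further strings \cite{trapping}. On the analytic side, the gauge field has been found for collisions which respect the rule \cite{copeland00}, and the overshoot for relativistic collisions in a global theory \cite{jinno19}. A recent discussion leaves the gauge case open \cite{kalog26}. As far as we know there is neither a proof that a collision in vacuum can leave an extra winding, nor a formula for that winding.

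In this article we give both, for bubbles nucleated close enough together to meet slowly. This is a gentler regime than that of \cite{copeland96}, and one in which the geodesic rule might have been thought safe. We use two known effects. Walls with a large phase difference repel \cite{melfo95}, and a current proportional to the sine of the phase difference flows between neighbouring condensates \cite{josephson62}.

We take the potential of \cite{hawking82,copeland96},
\be
V=(\rho^2+B)(1-\rho^2)^2=w^2+B(1-\rho^2)^2,\qquad w=\rho(1-\rho^2).
\ee
The thin wall limit is $B\to0$, in which the bounce \cite{coleman77} has the following standard properties. Its radius is $R_c\simeq3/(2B)$. Up to $O(B)$, in the $L^2$ norms of the field and its gradient, its profile is $f(R_c-r)$, where
\be
f(z)=(1+e^{-2z})^{-1/2},\qquad f'=w(f).
\ee
It approaches the two vacua exponentially away from the wall. Inside the light cone of its centre, an exponentially small oscillation decays as the $-3/2$ power of proper time.

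Two bubbles centred on the $x$ axis have $SO(2,1)$ symmetry \cite{hawking82}, so the fields depend only on $x$ and $s=(t^2-y^2-z^2)^{1/2}$. Dots and primes denote $\partial_s$ and $\partial_x$, and $\D=\partial_s+2/s$. In the gauge $A_x=0$, $A_s=A$, $A(s,0)=0$, put $\Pi=\dot\Phi-ieA\Phi$ and $E=-A'$. The field equations are
\bea
\D\Pi-ieA\Pi&=&\Phi''-\Phi\,\partial V/\partial\rho^2,\label{higgs}\\
E'&=&2e\im(\Phi^*\Pi),\label{gauss}\\
\D E&=&2e\im(\Phi^*\Phi').\label{ampere}
\eea
At $s=0$ we set $\Pi=E=0$ and place two bounces, with phases $\pm\alpha/2$ and $|\alpha|<\pi$, at $x=\pm(R_c+d/2)$. Thus $d$ is the gap between the walls. The exponentially small tail of each bounce is cut off smoothly within unit distance of $x=0$. At all times $\Phi(-x)=\Phi(x)^*$.

By causality the solution for $|x|>s+1$ is that of a single bubble. We call the segment $|x|\le s+B^{-1/2}$ the axis. The flux circling it is $F=\int_0^sds\int E\,dx$, and the phase at its right hand end is $\chi=(\alpha-eF)/2$. When $\Phi$ has no zero on the axis, the gauge invariant relation
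\be
\int_{\rm axis}(\theta'-eA_x)\,dx=\alpha+2\pi n-eF
\label{ndef}
\ee
defines an integer $n$. This is the extra winding $n_{12}$ of \cite{copeland96}, and the geodesic rule is the statement $n=0$.

We can now state the rule which replaces it. Define
\be
\mu=ed/\sqrt2,\qquad s_0=\sqrt{3d/(2B)}.
\ee
The walls will turn out to meet at the times $\xi_ks_0$, where $\xi_0=0$, $\xi_1=1$, and the steps $\Delta_k=\xi_{k+1}-\xi_k>0$ satisfy
\be
\Delta_k(3\xi_k+\Delta_k)=\Delta_{k-1}(3\xi_k-\Delta_{k-1}).
\label{times}
\ee
From these fixed numbers form
\be
S_k=\half\xi_k\xi_{k+1}(\xi_k+\xi_{k+1}),\qquad
C_k=\frac{\mu\Delta_k+\half\mu^2\Delta_k^3}{\xi_k\xi_{k+1}}.
\label{coeffs}
\ee
Starting from $q_0=0$ and $\Theta_1=\alpha$, iterate
\be
q_k=q_{k-1}-(S_k-S_{k-1})\tan\Theta_k,\qquad
\Theta_{k+1}=\Theta_k-C_kq_k,
\label{rule}
\ee
and stop at the first $N$ with $\cos\Theta_N>0$. Our main result is the following.

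{\it Fix $\mu>0$ and an $\alpha$ for which the iteration stops. There is a $c>0$ such that, if}
\be
B<c,\qquad c^{-1}\ln(1/B)\le d\le B^{-c},\qquad e=\sqrt2\,\mu/d,
\label{regime}
\ee
{\it then for all $s\ge\xi_{N+1}s_0$ the field has no zero on the axis, and $n$ is the integer nearest to $-\Theta_N/2\pi$.}

For $|\alpha|<\pi/2$ we have $N=1$, and this proves the geodesic rule. Otherwise $\xi_2=(\sqrt{17}-1)/2$ gives
\be
\Theta_2=\alpha+\left[\frac{7-\sqrt{17}}{4}\,\mu+\frac{71-17\sqrt{17}}{8}\,\mu^2\right]\tan\alpha .
\label{theta2}
\ee
With $\alpha=2\pi/3$, for example, $\mu=4$ gives $\Theta_2\simeq-6.03$ and $n=1$, while $\mu=6$ gives $\Theta_2\simeq-12.45$ and $n=2$. We shall also show three general properties. For every $\mu>0$ the iteration stops for almost all $\alpha$. For every $\mu>0$ each integer $n$, of either sign, occurs on an interval of $\alpha$. Finally, for random phases the probability that $n\ne0$ tends to $1/2$ as $\mu\to\infty$.

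It is enough to prove the main result along any sequence with $B\to0$, $d/L\to\infty$ and $(\ln d)/L\to0$, where $L=\ln(1/B)$. Set
\be
v=\sqrt{Bd},\qquad\delta=vd^2 .
\ee
The wall speed is of order $v$, and $s_0$ is of order $d/v$. We write $\Ot(\delta^r)$ for a quantity bounded by $\delta^rB^{-o(1)}$. Powers of $d$, $e$ and $L$ are then $\Ot(1)$, while $B=\Ot(\delta^2)$ and $s_0=\Ot(\delta^{-1})$. Unless indicated, integrals and $L^2$ norms are over the right half of the axis. Terms from its outer end are smaller than any power of $B$, and we omit them. By the decay of the single bubble solution, the same is true of the total energy that ever enters there.

The energy $H=\int(|\Pi|^2+|\Phi'|^2+V+\half E^2)$ and the momentum density $p=-2\re(\Pi^*\Phi')$ obey
\bea
\dot H&=&-\frac4s\left(\|\Pi\|^2+\half\|E\|^2\right),\label{hdot}\\
\D p&=&-T',\qquad T=|\Pi|^2+|\Phi'|^2-V-\half E^2.\label{stress}
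\eea
We shall use these to reduce the field equations to four ordinary differential equations, with a bound on the radiation that is left out.

We begin with the shape of the field. Define
\be
G=\Phi'-(1-\rho^2)\Phi,\qquad X=\half+\int(1-\rho^2)^2,\qquad a=e^{-X}.
\ee
A wall $f(x-x_0)$ has $G=0$ and $X=x_0+O(e^{-2x_0})$, so $X$ measures the wall position. Completing the square in the manner of Bogomolny,
\be
H=\half\left(1-\rho(0)^2\right)^2+B(X-\half)+\|G\|^2+\|\Pi\|^2+\half\|E\|^2,
\label{bog}
\ee
where $\rho(0)$ is the modulus at $x=0$. Initially $\|G\|=O(B)$ and $H\le\half+\half v^2$. We follow the solution for $s=O(s_0)$, as long as $a\le\delta$ and $\rho(0)\le5\delta$. Then $\|G\|$, $\|\Pi\|$ and $\|E\|$ are $O(\delta)$, and $X=\Ot(1)$.

Since $|G|^2=(\rho'-w)^2+\rho^2\theta'^2$, the modulus solves $\rho'=w(\rho)$ with a forcing of norm $O(\delta)$. Integrate this equation in both directions from a point where $\rho^2=\half$. In each direction the unforced solution runs into an exponentially attracting fixed point. Hence $\rho-f(x-X)=\Ot(\delta)$, both uniformly and in $L^2$.

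Let $z_0=\half\ln(1/\delta)$ and $x_1=X-z_0$, so that $x_1\ge X/2$ and $\rho(x_1)\simeq\delta^{1/2}$. Beyond $x_1$ we have $\int\rho^{-2}=\Ot(\delta^{-1})$, and the Schwarz inequality bounds the variation of the phase. Thus
\be
\rho=f(x-X)[1+\Ot(\delta^{1/2})],\qquad\theta=\chi+\Ot(\delta^{1/2})\qquad(x\ge x_1).
\label{outer}
\ee
In the same way $\dot\chi=-e\int E=\Ot(\delta^{1/2})$.

In the gap $0\le x\le x_1$ the integral of $\rho^2$ is $\Ot(\delta)$. Separate the tail of the other wall by writing $G=-2ae^{-x-i\chi}+g$. Integrating $\Phi'=(1-\rho^2)\Phi+G$ back from $x_1$ gives
\be
\Phi=ae^{x+i\chi}[1+\Ot(\delta^{1/2})]+ae^{-x-i\chi}-\hat g+\Ot(\delta^2),
\label{gap}
\ee
where $\hat g(x)=\int_x^{x_1}e^{x-x'}g(x')dx'$ satisfies $|\hat g|\le\|g\|/\sqrt2$ and $\|\hat g\|\le\|g\|$.

Put $m=\int e^{-x}g$, so that $|m|^2\le\half\|g\|^2$. Then $\Phi(0)=2a\cos\chi-m+\Ot(\delta^{3/2})$. As $\Phi(0)$ is real, $\im m=\Ot(\delta^{3/2})$. Also $\|G\|^2=2a^2-4a\re(e^{i\chi}m)+\|g\|^2$. The terms linear in $m$ therefore cancel in Eqn.~(\ref{bog}), leaving
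\be
H=\half+B(X-\half)-2a^2\cos2\chi+\|g\|^2-|m|^2+\|\Pi\|^2+\half\|E\|^2+\Ot(\delta^{5/2}).
\label{energy}
\ee
It follows that $\|g\|^2\le5\delta^2$ and $\rho(0)<4\delta$. The condition on $\rho(0)$ is thus never saturated, and only $a\le\delta$ need be watched. As our measure of radiation we take
\be
Y=\|g\|^2+\int_0^{x_1}|\Pi|^2dx .
\ee

Next we find the force and the current between the walls. We read them off from the fluxes across the gap, as in Manton's method \cite{manton79}. The use of a localised and corrected momentum, combined with an energy bound on the remainder, is adapted from work on real kinks \cite{kinks}.

Let $\omega(x)\ge0$ be a smooth weight of unit integral on the window $X/8\le x\le X/4$, with a fixed shape in $x/X$. Let $K(x)=\int_{|x|}^\infty\omega$. For $|x|\le X/4$ we have $\rho=\Ot(\delta^{3/4})$. In the window itself,
\be
\Phi=ae^{x+i\chi}-\hat g+\Ot(\delta^{9/8}),\qquad G=g+O(\delta^{9/8}).
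\label{window}
\ee
The current is $\im(\Phi^*\Phi')=\im(\Phi^*G)$, and the stress is
\be
T=|\Pi|^2+|G|^2+2(1-\rho^2)\re(\Phi^*G)-B(1-\rho^2)^2-\half E^2 .
\ee
Both are therefore governed by one complex average, which by Eqn.~(\ref{window}) is
\be
\int\omega\,\Phi^*G=ae^{-i\chi}\int\omega e^x(\Phi'-\Phi)+{\cal R}.
\ee
Here and below ${\cal R}$ denotes a term of size $O(Y/X)+\Ot(\delta^{17/8})$. Integrating by parts and using $\Phi(-x)=\Phi(x)^*$,
\be
\int\omega e^x(\Phi'-\Phi)=-\int\omega e^{-x}(\Phi'+\Phi)^*+\int_{-\infty}^{\infty}Ke^x(\Phi''-\Phi)\,dx .
\ee
The first term on the right is $-2ae^{-i\chi}+\Ot(\delta^{9/8})$. In the second, Eqn.~(\ref{higgs}) gives $\Phi''-\Phi=\D\Pi-ieA\Pi+O(\rho^3+B\rho)$, with $A=\Ot(\delta)$. Define
\be
W=ae^{-i\chi}\int_{-\infty}^{\infty}Ke^x\Pi\,dx=\Ot(\delta^{7/4}).
\ee
Since $\dot X=O(\delta)$ and $\dot\chi=\Ot(\delta^{1/2})$, moving $\D$ through the factor $ae^{-i\chi}K$ costs only $\Ot(\delta^{9/4})$. Hence
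\be
\int\omega\,\Phi^*G=-2a^2e^{-2i\chi}+\D W+{\cal R}.
\ee

We absorb $W$ into the definitions of the momentum and charge of the wall,
\be
P=\int(1-K)p-2\re W,\qquad Q=\frac1e\int\omega E-2\im W .
\ee
Both are $\Ot(\delta)$, and Eqn.~(\ref{gauss}) gives $E=eQ+\Ot(\delta^{3/2})$ throughout the gap. The motion of the window contributes $-\int\dot Kp$ and $e^{-1}\int\dot KE'$ to their derivatives, and these are $\Ot(\delta^{11/4})$. Eqns.~(\ref{stress}) and (\ref{ampere}) now become
\bea
\D P&=&-B-\half e^2Q^2-4a^2\cos2\chi+{\cal R},\label{peq}\\
\D Q&=&4a^2\sin2\chi+{\cal R}.\label{qeq}
\eea
Directly from its definition $\dot X=-4\re\int\Pi^*(\Phi'-G)$, so that
\be
\dot X=2P+\Ot(\delta^{7/4}).
\label{xeq}
\ee

The fourth equation is the Josephson relation. It must allow for the penetration of $E$ into the bubble. Let $h(z)$ minimise
\be
\Lambda=\int_{-z_0}^\infty\left(h^2+\frac{h'^2}{2e^2f^2}\right)dz,\qquad h(-z_0)=1,
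\ee
and put $\psi=-h'/(2e^2f^2)$. Then $h$ and $\psi$ are positive and decay exponentially, $\psi'=-h$, and the minimum is $\Lambda=\psi(-z_0)$. As $f\le1$, we have $\Lambda\ge1/(\sqrt2e)$. The trial function $\min(1,\exp[-\sqrt2ez])$ gives $\Lambda\le z_0+1/(\sqrt2e)+\half$. Thus $\|\psi\|=\Ot(1)$, and the penetration depth is
\be
\lambda\equiv\Lambda-z_0=\frac{d}{2\mu}+O(L).
\ee
We define the relative phase of the bubbles by
\be
\Theta=-2\int_{-z_0}^\infty h'(z)\,\theta(s,X+z)\,dz .
\ee
The weight $-h'$ is positive with unit integral, so $\Theta=2\chi+\Ot(\delta^{1/2})$. We may therefore replace $2\chi$ by $\Theta$ in Eqns.~(\ref{energy}), (\ref{peq}) and (\ref{qeq}).

Eqn.~(\ref{gauss}) reads $\dot\theta=eA+E'/(2e\rho^2)$. Using Eqn.~(\ref{outer}), and noting that the term in $\dot X\theta'$ is $\Ot(\delta^2)$,
\be
\half\dot\Theta=e\int_{x>x_1}(\psi E'-h'A)+\Ot(\delta^{3/2})
=-e\Lambda E(x_1)+eA(x_1)+\Ot(\delta^{3/2}).
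\ee
The two integrals of $hE$ which arise on integrating by parts have cancelled. Since $A(x_1)=-\int_0^{x_1}E$, we obtain
\be
\dot\Theta=-2e^2(X+\lambda)Q+\Ot(\delta^{3/2}).
\label{theq}
\ee

To close these equations we must bound $Y$. From $\dot X=-4\int w\dot\rho$ and $\|w\|^2=\frac14+\Ot(\delta)$ we have
\be
P^2\le\int_{x>x_1}\dot\rho^2+\Ot(\delta^{5/2}).
\ee
Similarly $\Lambda E(x_1)=\int_{x>x_1}(hE-\psi E')$. The Schwarz inequality, with Eqns.~(\ref{gauss}) and (\ref{outer}), then gives
\be
\half\Lambda E(x_1)^2\le\int_{x>x_1}\left[\rho^2(\dot\theta-eA)^2+\half E^2\right]+\Ot(\delta^{5/2}).
\ee
Adding these to the contribution of the gap,
\be
\|\Pi\|^2+\half\|E\|^2\ge{\cal K}+\int_0^{x_1}|\Pi|^2-\Ot(\delta^{5/2}),\qquad
{\cal K}=P^2+\half e^2(X+\lambda)Q^2 .
\label{kinetic}
\ee
Now compare $H$ with the energy of the four variables,
\be
{\cal H}=\half+B(X-\half)-2a^2\cos\Theta+{\cal K}.
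\ee
By Eqns.~(\ref{energy}) and (\ref{kinetic}), the excess $Z=H-{\cal H}$ is at least $\half Y-\Ot(\delta^{5/2})$. Eqns.~(\ref{peq})--(\ref{xeq}) and (\ref{theq}) give
\be
\dot{\cal H}=-\frac4s{\cal K}+O(\gamma Y)+\Ot(\delta^{25/8}),\qquad
\gamma=\frac{|P|+e^2(X+\lambda)|Q|}{X}.
\label{mech}
\ee
Subtracting this from Eqn.~(\ref{hdot}) and using Eqn.~(\ref{kinetic}),
\be
\dot Z\le O(\gamma)\left[Z+\Ot(\delta^{5/2})\right]+\Ot(\delta^{25/8})+\Ot(\delta^{5/2})/s .
\ee

Between $s=0$ and $s=1$ the term $BX$ changes by only $\Ot(\delta^3)$, and $a$ is negligible. At $s=1$, therefore, $Z=\Ot(\delta^{5/2})$, both $P$ and $Q$ are $\Ot(\delta^{5/4})$, and $\Theta=\alpha+o(1)$. Suppose for the moment that
\be
\int_1^s\gamma\,ds\le\sqrt{L\ln d}.
\label{boot}
\ee
The right hand side is $o(L)$, so the exponential factor in Gronwall's inequality is $\Ot(1)$. Over a time $O(s_0)$ we conclude that
\be
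Y=\Ot(\delta^{17/8}),\qquad{\cal R}=\Ot(\delta^{17/8}).
\label{quiet}
\ee
The time integral of ${\cal R}$ is then $\Ot(\delta^{9/8})$, which is smaller than $v$ by a power of $B$. The errors in Eqns.~(\ref{xeq}) and (\ref{theq}) integrate to $o(1)$. We may thus discard all the error terms in what follows, provided that we verify Eqn.~(\ref{boot}) at the end.

The motion consists of flights, with $X\ge L$, separated by short encounters. Put $\xi=s/s_0$, $P_0=Bs_0/3$ and $q=\xi^2Q/P_0$, and note that $s_0P_0=d/2$. During a flight $a^2\le B^2$, so $q$ is constant up to $o(1)$. For bounded $q$ the electric pressure is $O(B/d)$ and drops out. In the limit,
\be
\frac{\xi^2P}{P_0}=S-\xi^3,\qquad
\frac{d}{d\xi}\frac{2X}{d}=\frac{2(S-\xi^3)}{\xi^2},\qquad
\frac{d\Theta}{d\xi}=-\left(\mu+\mu^2\frac{2X}{d}\right)\frac{q}{\xi^2},
\label{flight}
\ee
with $S$ a constant. The first flight has $S=q=0$ and $2X/d=1-\xi^2$. It ends at $\xi_1=1$ with $\Theta=\alpha$. For a later flight, the vanishing of $X/d$ at both $\xi_k$ and $\xi_{k+1}$ fixes $S=S_k$. An integration by parts gives $\int(2X/d)\,d\xi/\xi^2=\Delta_k^3/(2\xi_k\xi_{k+1})$, and so $\Theta$ changes by $-C_kq$.

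An encounter begins at $X=L$, with $\Theta=\Theta_k+o(1)$ and with $P=-P_k$ negative and of order $v$. Over a time $O(L/v)$ the relative change in $s$ is $o(1)$, and the impulse due to $B$ is $o(v)$. While $Q=O(v)$, Eqn.~(\ref{theq}) shows that $\Theta$ changes by only $O(L/d)$.

Suppose first that $\cos\Theta_k<0$. Eqn.~(\ref{mech}) then gives
\be
P^2+2a^2|\cos\Theta_k|=P_k^2+o(v^2),
\ee
so that $a=O(v)\ll\delta$. Whenever $|P|\le P_k/2$ the force $\dot P$ is positive and of order $v^2$. Hence the wall turns round once, and is back at $X=L$ within a time $O(L/v)$, with $P=P_k+o(v)$. By Eqn.~(\ref{peq}), $\int a^2ds=O(v)$. Comparing Eqns.~(\ref{peq}) and (\ref{qeq}), we see that $Q+P\tan\Theta_k$ changes by $o(v)$. This confirms that $Q$ stays $O(v)$, and it gives the first of Eqns.~(\ref{rule}). The reversal of $P$ means that $S_k+S_{k-1}=2\xi_k^3$, which is Eqn.~(\ref{times}).

At the last encounter $\cos\Theta_N>0$ and the walls attract. As long as $\cos\Theta\ge\half\cos\Theta_N$, the quantity $s^2P$ decreases, and Eqns.~(\ref{peq}) and (\ref{qeq}) give $Q=O(|P|)$. Then $d\Theta/dX=O(1/d)$, so $\Theta$ again changes by $O(L/d)$ and the assumption on $\cos\Theta$ persists. The wall reaches $a=\delta$ within a time $O(L/v)$. Integrating Eqn.~(\ref{peq}) with respect to $X$ shows that $|P|\ge c_1a$ on the way, for some fixed $c_1>0$.

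In the whole of this motion $P$ changes sign a bounded number of times, and $1\le X\le d$. Eqn.~(\ref{xeq}) therefore gives $\int|P|ds/X=O(\ln d)$. The other term in $\gamma$ is $O(v/(dL))$ before the last encounter and $O(|P|/(dX))$ during it, so its integral is $o(1)$. As $\ln d\ll\sqrt{L\ln d}$, the bound (\ref{boot}) is never saturated. By continuity it holds all the way to $a=\delta$.

We can now read off the winding. When $a=\delta$, Eqn.~(\ref{quiet}) gives $\hat g=o(a)$, and Eqn.~(\ref{gap}) becomes
\be
e^{-i\chi}\Phi=ae^x\left[1+e^{-2x-i\Theta_N}+o(1)\right].
\ee
This has positive real part, and by Eqn.~(\ref{outer}) so has $e^{-i\chi}\Phi$ beyond $x_1$. The phase therefore changes by less than $\pi/2$ along each half of the axis. Eqn.~(\ref{ndef}) gives $|2\chi+2\pi n|<\pi$, and since $2\chi=\Theta_N+o(1)$ the value of $n$ is the one stated.

The merger which follows is violent, but we do not need to solve for it. By Eqns.~(\ref{hdot}) and (\ref{kinetic}), the energy already lost in the last encounter is at least
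\be
\int\frac{4P^2}{s}\,ds-\Ot(\delta^{5/2})\ge\frac{c_1\delta}{\xi_Ns_0}.
\ee
This is of order $v^2d$, much more than the initial excess $v^2/2$. Hence $H<\half-v^2$ from then on. A zero of $\Phi$ at any point of the half axis would require
\be
H\ge\int(\rho'^2+w^2)\ge2\int_0^1w\,d\rho=\half .
\ee
No zero can appear again, so $n$ never changes. This completes the proof.

The field carrying this winding does reach the true vacuum. By Eqn.~(\ref{hdot}) there is a sequence of unit intervals of $s$ on which the integral of $\|\Pi\|^2+\|E\|^2$ tends to zero. Any local limit of the field along this sequence is a static solution on the line with energy less than $1$. The only nonconstant static solution of finite energy passes through $\Phi=0$ and has energy greater than $1$. So $\rho\to1$ uniformly on the axis along the sequence.

We turn to the three properties of the rule claimed above. As $\alpha$ runs over $(\pi/2,\pi)$, Eqn.~(\ref{theta2}) shows that $\Theta_2$ runs from $-\infty$ to $\pi$. While it crosses $(-3\pi/2,-\pi/2)$ the walls bounce a second time and $\tan\Theta_2$ takes all real values. So therefore does $\Theta_3$, and every integer $n$ occurs on an interval. The same argument applies if $\alpha$ is fixed in $(\pi/2,\pi)$ and $\mu$ is varied. In particular the winding changes sign as the coupling is increased.

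For the other two properties, continue the iteration (\ref{rule}) without stopping and let $\alpha$ lie in the upper half plane. There $\im\tan\Theta\ge\tanh(\im\Theta)$. By induction $\Theta_k-\alpha$ is analytic and periodic in $\alpha$, and
\be
\im(\Theta_k-\alpha)\ge t_k\tanh(\im\alpha),\qquad
t_k=\sum_{j=1}^{k-1}C_jS_j\ge\half\mu(\xi_k^2-1).
\ee
Also $\Theta_k-\alpha\to it_k$ as $\im\alpha\to\infty$. By Eqn.~(\ref{times}) the steps $\Delta_k$ decrease, and
$$\ln(\Delta_k/\Delta_{k-1})=-\left[{\textstyle\frac13}+o(1)\right]\ln(\xi_{k+1}/\xi_{k-1}).$$
Summing this relation shows that $\xi_k$ is unbounded and that $\Delta_k=\xi_k^{-2/3+o(1)}$. Hence $\xi_k=k^{3/5+o(1)}$.

For each integer $l\ge1$ the bounded analytic functions $\exp(il\Theta_k)$ thus tend to zero in the upper half plane. Their boundary values tend weakly to zero, so $\Theta_k$ becomes uniformly distributed modulo $2\pi$ on any set of real $\alpha$ of positive measure. The set on which $\cos\Theta_k\le0$ for all $k$ must then have measure zero. The iteration therefore stops for almost all $\alpha$.

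Next take $\alpha$ uniformly distributed. By the mean value theorem, the average of $\exp[iu(\Theta_k-\alpha)]$ is $\exp(-ut_k)$ for $u>0$. Thus $\Theta_k-\alpha$ has a Cauchy distribution of width $t_k$. Stopping at step $k\ge2$ with $|n|\le n_0$ requires $|\Theta_k-\alpha|\le2\pi(n_0+1)$, and so
\be
{\rm Prob}\left(|\alpha|>\pi/2,\ |n|\le n_0\right)\le\frac{8(n_0+1)}{\mu}\sum_{k\ge2}\frac1{\xi_k^2-1}.
\ee
The sum converges. As $\mu\to\infty$, then, half of all phase differences obey the geodesic rule and the other half violate it by more than any fixed number of windings.

These windings enter a three bubble collision in the way described in \cite{copeland96}. The winding round the triangle joining the centres is the geodesic value plus $n_{12}+n_{23}+n_{31}$. Each $n_{ij}$ is fixed after a time $O(s_0)$, whereas in an equilateral arrangement the third bubble needs a time of order $R_c\gg s_0$ to affect it. For phases $0$, $2\pi/3$ and $4\pi/3$ the geodesic rule predicts one unit of winding inside the triangle. The examples below Eqn.~(\ref{theta2}) give four at $\mu=4$ and seven at $\mu=6$.

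It is natural to ask what the same mechanism does in the relativistic collisions of \cite{copeland96}. Our proof does not cover these, and what follows is an estimate. Fast walls initially pass through each other \cite{giblin10,jinno19}, so that
$$\Phi=e^{-i\alpha/2}f_1(s-x)+e^{i\alpha/2}f_2(s+x),$$
with each profile rising from $0$ to $1$. Then $\im(\Phi^*\Phi')=\sin\alpha\,\partial_s(f_1f_2)$. By Eqn.~(\ref{ampere}) the walls leave behind them a field $E=2e\sin\alpha$, whatever their shape. Let $s_0$ still denote the time of first contact. Near the collision the fields then depend only on $\tau^2=(s-s_0)^2-x^2$, and satisfy
\be
\rho_{\tau\tau}+\frac{\rho_\tau}{\tau}+\left(\frac{e^2{\cal A}^2}{\tau^2}+\frac{\partial V}{\partial\rho^2}\right)\rho=0,\qquad
{\cal A}_\tau=\tau E,\qquad E_\tau=-\frac{2e^2\rho^2{\cal A}}{\tau}.
\ee
Here ${\cal A}$ is the rapidity component of the gauge field, $\rho$ may change sign, and initially $\rho=2\cos(\alpha/2)$ and ${\cal A}=0$. At $e=0$ this is the trapping equation of \cite{jinno19}.

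If $\rho$ returns to the true vacuum the field is screened, as in \cite{hindmarsh94,kibble95,copeland00}. If it is trapped at the origin then $\rho^2=O(1/\tau)$, and $E$ changes only by a fraction $O(e^2\tau)$. For $s_0^{-1}\ll e\ll s_0^{-1/2}$ we may then take $s^2E$ to be constant in the pocket of false vacuum, provided the radiation from the walls stays close to them. In the thin wall picture \cite{hawking82} the pocket is a light cone diamond, which closes at a time $s_2$ proportional to $s_0$. Integrating $E$ over it gives the winding made by this first pocket,
\be
n\simeq\frac{eF}{2\pi}\simeq\frac2\pi\,e^2s_0^2\sin\alpha\,\ln\frac{(s_0+s_2)^2}{4s_0s_2}.
\label{fast}
\ee
This has the sign found at the smaller couplings in \cite{copeland96}, and it grows with the separation as observed there. The bubbles in those simulations are too small for a quantitative test.

We have left out the plasma. A conductivity would discharge the walls, and can be expected to restore the geodesic rule if it acts within the time of one flight, in line with the damped simulations of \cite{copeland96}. Pairs satisfying Eqn.~(\ref{regime}) are also a small fraction of those in a typical transition. An estimate of the cosmological string density would therefore have to rest on Eqn.~(\ref{fast}), extended to include screening and the later pockets.

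In conclusion, we have proved that the geodesic rule fails in the Abelian Higgs model, and in the regime (\ref{regime}) we have found the final winding exactly for almost every phase difference. The winding can be any integer and it is permanent. It arises at arbitrarily low wall speed and arbitrarily weak coupling, and precisely for phase differences above $\pi/2$. The cutoff seen in \cite{copeland96} is thus not a general property of the model, and an energetic collision is not required. It is enough that the walls exchange charge and then separate for long enough for the electric field between them to turn their relative phase.

\end{document}
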